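\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{asu}[thm]{Assumption}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rv}{\mathrm{v}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
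\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\divH}{\operatorname{div}_{\rH}}
\newcommand{\nH}{\nabla_{\rH}}
\newcommand{\DeltaH}{\Delta_{\rH}}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\ddt}{\frac{\rd}{\rd t}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2.}\par\noindent}

\begin{document}

\title[The hydrostatic limit for a moist atmosphere]{The Hydrostatic Limit for a Moist Compressible Atmosphere under Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moist compressible primitive equations with phase changes are derived from the heat-conducting compressible Navier--Stokes equations in a thin layer under gravity. For large initial data, which may carry vertical sound waves, strong solutions are shown to exist on a time interval independent of the aspect ratio $\eps$ and to converge at the optimal rate $O(\eps)$. In particular, the limit system is locally well-posed for large data. The vertical profiles of temperature and moisture are subject to a coercivity condition, which typical tropospheric profiles satisfy. A counterexample shows that the result fails without such a condition. The dry Navier--Stokes--Fourier system is covered as well.
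\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\noindent
Large-scale models of the atmosphere replace the vertical momentum equation by the hydrostatic balance. The reason is geometric. In a layer of aspect ratio $\eps$, and after the vertical variable has been stretched, this equation takes the form
\[
 \eps^2\bigl(\rho_{\mathrm{tot}}(\dt w+u\cdot\nabla w)-\mu\Delta w\bigr)+\dz p=-g\rho_{\mathrm{tot}},
\]
where $u=(v,w)$ is the velocity, $p$ the pressure and $\rho_{\mathrm{tot}}$ the total density. Setting $\eps=0$ leads to the compressible primitive equations. For moist air with phase changes, Ma and Z\"ochling \cite{MZ} recently solved these equations on any given finite time interval, for data close enough to a dry isothermal state of rest. Two basic questions remain. Is the model well-posed far from equilibrium, in the presence of winds, clouds and a lapse rate? And do its solutions approximate those of the non-hydrostatic equations? We answer both questions, locally in time. The answers are positive under a condition on the vertical structure of the data, and they can be negative without it.

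\smallskip\noindent
The condition has the following origin. A parcel that is lifted by a distance $\zeta$ takes its temperature along, whereas horizontal diffusion acts at fixed height. Let $\theta$ be the logarithm of the background temperature and $\vartheta$ its perturbation following the parcel. The perturbation seen by the diffusion is then $\vartheta-\theta_z\zeta$. At high horizontal frequencies the dry equations formally reduce to
\begin{equation}\label{eq:toy}
 \eps^2(\rho\,\dt^2\zeta-\mu\DeltaH\dt\zeta)+\dz\bigl(p(\vartheta-\zeta_z)\bigr)=0,\qquad
 \dt(\vartheta+\beta\zeta_z)=a\,\DeltaH(\vartheta-\theta_z\zeta),
\end{equation}
with $a,\beta>0$. The term $\theta_z\DeltaH\zeta$ is of top order and has no sign. It is absent from the linearization at an isothermal state, but for large data it competes with the diffusion. We control it by means of two explicit quadratic forms on each air column. We also show that it can turn the hydrostatic equations into a backward heat equation once the ratio of the extreme temperatures in a column exceeds $e^{2\pi}$.

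\smallskip\noindent
A second difficulty is the limited regularity. The singular operator in \eqref{eq:toy} has variable coefficients, so the frequencies of the vertical sound waves, which are of size $\eps^{-1}$, change from column to column. Horizontal derivatives therefore produce singular commutators. In addition, the phase changes are only Lipschitz continuous and can be differentiated just once. We differentiate the system once along the flow and apply a second derivative only to the continuity equation. This bounds $\dz w$ in $\rL^\infty_t\rL^2\cap\rL^2_t\rH^1$, a class in which vertical transport is critical. The critical terms are handled by splitting the vertical gradients into a regular part and an acoustic part. The latter gains a factor $\eps^{1/4}$ in an anisotropic norm, which is exactly what $\nH w$ loses.

\smallskip\noindent
We turn to the literature. For incompressible fluids, the hydrostatic limit was justified by Az\'erad and Guill\'en \cite{AG}, and with rates by Li and Titi \cite{LiT} and Furukawa et al.\ \cite{FGH}. The compressible results known to us concern barotropic fluids. Gao, Ne\v{c}asov\'a and Tang \cite{GNT} use the relative entropy method. The work closest to ours is that of Liu and Titi \cite{LT24}. They obtain uniform estimates and convergence, in the presence of vertical sound waves, for isothermal flow without gravity, where the speed of sound is constant. Lin and Liu \cite{LL} combine this limit with the low Mach number limit, again for isothermal flow and with a weak artificial gravity potential. We are not aware of an earlier derivation of the compressible primitive equations with a temperature equation, dry or moist.

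\smallskip\noindent
As for the limit equations, the barotropic theory is developed in \cite{LT21,HIRZ}. Klein, Li, Liu and Titi \cite{KLLT} prove local well-posedness for large data in the non-isentropic case, without gravity and with only vertical heat diffusion, so that the last term in \eqref{eq:toy} does not arise. With gravity and full diffusion, the results of \cite{Z,MZ} require small data. The moisture model is that of Hittmeir and Klein \cite{HK}. We refer to \cite{HKLT} for warm clouds in pressure coordinates, and to \cite{DKLT,BHMZ} for the coupling with the compressible Navier--Stokes equations at fixed aspect ratio.

\smallskip\noindent
Several of our tools are borrowed. Estimates of material derivatives go back to Hoff \cite{Ho}, and the damped transport equation for the normal derivative of the density to Matsumura and Nishida \cite{MN}. The idea of recovering $w$ from the acoustic wave equation appears in \cite{LT24}. Our stability estimate uses the normalized density of \cite{Z,MZ}, together with good unknowns in the sense of Alinhac \cite{Al} for the mass coordinate of meteorology \cite{La}. The counterexample follows the classical high-frequency argument for the necessity of parabolicity \cite{Mi}.

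\medskip\noindent
The paper is arranged in the following way. Section~\ref{sec:model} introduces the equations, and Section~\ref{sec:main} contains the results. In Section~\ref{sec:flow} we study the commutators with the material derivative, and in Section~\ref{sec:uniform} we prove the uniform bounds. The difference of two solutions is rewritten in Section~\ref{sec:displacement} and estimated in Section~\ref{sec:stability}. The proofs are completed in Section~\ref{sec:proof}.

\section{Description of the scaled moisture-fluid model}\label{sec:model}
\noindent
Let $\T=\R/2\pi\mathbb Z$ and $\Omega=\T^2\times(0,1)$, with points $(x,z)$. The subscript $\rH$ marks operators in $x$, and $f_z=\dz f$. For the velocity $u=(v,w)$ we set
\[
 \rD f=\dot f=\dt f+u\cdot\nabla f,\qquad d=\dv u,\qquad \rD^*f=\rD f+fd .
\]
We write $\rho$ for the density of dry air, $T$ for the temperature and $q=(q_\rv,q_\rc,q_\rr)$ for the mixing ratios of vapor, cloud water and rain water. With $\one=(1,1,1)$, put
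\[
 Q=1+\one\cdot q,\qquad R=R_\rd+R_\rv q_\rv,\qquad
 Q_{\mathrm{th}}=c_{\mathrm{pd}}+c_{\mathrm{pv}}q_\rv+c_1(q_\rc+q_\rr)-R,\qquad p=\rho RT .
\]
Let $\rL_\rH v=\mu\Delta v+(\mu+\lambda)\nH\divH v$, where $\mu>0$ and $2\mu+\lambda>0$. For $\eps\in[0,1]$ we consider
\begin{equation}\label{eq:moist}
\left\{
\begin{aligned}
 \rD\rho+\rho\dv u&=0,\\
 \rho Q\,\rD v-\rL_\rH v+\nH p&=\rho q_\rr V_\rr\dz v,\\
 \eps^2\bigl(\rho Q\,\rD w-\mu\Delta w-\rho q_\rr V_\rr\dz w\bigr)+\dz p&=-g\rho Q,\\
 Q_{\mathrm{th}}\rD T-\kappa\Delta T+RT\dv u&=c_1q_\rr V_\rr\dz T-(Q_1T+Q_2)(S_{\mathrm{ev}}-S_{\mathrm{cd}}),\\
 \rD q_\rv-\Delta q_\rv&=S_{\mathrm{ev}}-S_{\mathrm{cd}},\\
 \rD q_\rc-\Delta q_\rc&=S_{\mathrm{cd}}-S_{\mathrm{ac}}-S_{\mathrm{cr}},\\
 \rD q_\rr-\Delta q_\rr&=\rho^{-1}\dz(\rho q_\rr V_\rr)+S_{\mathrm{ac}}+S_{\mathrm{cr}}-S_{\mathrm{ev}},
\end{aligned}\right.
\end{equation}
with $\dz(v,T,q)=0$ and $w=0$ at $z=0,1$. The conversion rates are
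\begin{align*}
 S_{\mathrm{ev}}&=c_{\mathrm{ev}}\frac{RT}{Q}(q_{\mathrm{vs}}-q_\rv)^+q_\rr,&
 S_{\mathrm{cd}}&=c_{\mathrm{cd}}(q_\rv-q_{\mathrm{vs}})q_\rc+c_{\mathrm{cn}}(q_\rv-q_{\mathrm{vs}})^+q_{\mathrm{cn}},\\
 S_{\mathrm{ac}}&=c_{\mathrm{ac}}(q_\rc-q_{\mathrm{ac}})^+,&
 S_{\mathrm{cr}}&=c_{\mathrm{cr}}q_\rc q_\rr .
\end{align*}
The saturation ratio $q_{\mathrm{vs}}(p,T)\ge0$ is locally Lipschitz, and the fall speed $V_\rr(t,x,z)$ is smooth. The constants $Q_1,Q_2$ are real. The remaining physical constants are positive, with $c_{\mathrm{pd}}>R_\rd$.

For $\eps>0$, \eqref{eq:moist} is the moist compressible Navier--Stokes system of \cite{DKLT} with anisotropic eddy diffusion, written in the usual thin-layer scaling \cite{AG,LiT,LT24}. Heights and vertical velocities are measured in units of $\eps$, and the vertical eddy coefficients are $\eps^2$ times the horizontal ones. The depth is comparable to the scale height, so the stratification is of order one. For $\eps=0$, \eqref{eq:moist} is the hydrostatic system of \cite{MZ}, before the constants are normalized.

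We pass to the variables
\[
 \sigma=\log\rho,\quad\theta=\log(RT),\quad\psi=\log p=\sigma+\theta,\quad Y=(v,\theta,q),\quad U=(\sigma,Y).
\]
The defect in the hydrostatic balance is measured by
\begin{equation}\label{eq:r}
 r=\frac{\dz p+g\rho Q}{p}=\sigma_z+\theta_z+G,\qquad G=gQe^{-\theta}.
\end{equation}
The letter $c$ stands for any smooth function of $(t,x,z,U)$. Then \eqref{eq:moist} becomes
\begin{subequations}\label{eq:sys}
\begin{align}
 \dot\sigma+d&=0,\label{eq:sigma}\\
 \rho Q\dot v&=\rL_\rH v+F_v,\label{eq:v}\\
 \dot\theta+\beta d&=a\Delta\theta+b\Delta q_\rv+F_\theta,\label{eq:theta}\\
 \dot q&=\Delta q+F_q,\label{eq:q}\\
 \eps^2(\rho Q\dot w-\mu\Delta w-cw_z)+pr&=0,\label{eq:w}\\
 Y_z=0,\quad w&=0\qquad\text{at }z=0,1,\label{eq:bc}
\end{align}
\end{subequations}
where
\[
 \beta=R/Q_{\mathrm{th}},\qquad a=\kappa/Q_{\mathrm{th}},\qquad b=(1-a)R_\rv/R .
\]
The state $U$ ranges over the set $\cO$ on which $Q$, $R$ and $Q_{\mathrm{th}}$ are positive. We put $\gamma=1+\beta$.

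The existence and convergence theorems use only the following structure.
\begin{enumerate}[(S1)]
\item The set $\cO\subset\R^7$ is open and convex, $a,b,\beta$ are smooth functions on $\cO$, and $Q,a,\beta>0$.
\item The source $F=(F_v,F_\theta,F_q)$ is the sum of a quadratic form in $\nabla(Y,\eps w)$ and a linear form in $\nabla U$, both with coefficients $c$, and a locally Lipschitz function of $(t,x,z,U)$.
\end{enumerate}
Hence a horizontal Coriolis force may be added. The theorems also apply to the dry Navier--Stokes--Fourier system, in which $q=0$ and
\[
 c_\nu\rho\,\rD T+p\dv u-\kappa\Delta T=\mu|\nabla v|^2+(\mu+\lambda)|\divH v|^2+\mu\eps^2|\nabla w|^2 .
\]
In that case $\beta=R_\rd/c_\nu$, $a=\kappa/(c_\nu\rho)$ and $b=0$, and the limit is the system studied in \cite{Z}.

\section{Main results}\label{sec:main}
\noindent
We denote by $\|\cdot\|_i$ the norm of $\rL^i(\Omega)$ and by $\|\cdot\|_{i,j}$ the norm of $\rL^{i,j}=\rL^i(\T^2;\rL^j(0,1))$. In expressions such as $\rL^2\rH^1$ the first space refers to time. On an interval $(0,t)$ we set $\V=\rL^\infty\rL^2\cap\rL^2\rH^1$ and
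\[
 N_\eps(t)=\|U\|_{\rL^\infty\rH^2}+\bigl\|\bigl(\nabla^2Y,\ \dot Y,\ w_z,\ \eps\dot w,\ \eps\nabla^2w\bigr)\bigr\|_{\V}.
\]
The last two entries are omitted if $\eps=0$. A \emph{strong solution} on $[0,t]$ is a pair $(U,w)$ with $N_\eps(t)<\infty$ such that $U$ takes values in a compact subset of $\cO$ and \eqref{eq:sys} holds almost everywhere.

Next we define the two forms mentioned in the introduction. Fix $k,K>0$, a state $U$ and a point $x\in\T^2$, and evaluate all coefficients at $U(x,\cdot)$. For $\zeta\in\rH^1_0(0,1)$, $\vartheta\in\rL^2(0,1)$ and $\chi=(\chi_\rv,\chi_\rc,\chi_\rr)\in\rL^2(0,1)^3$ let
\begin{align*}
 \cE(\zeta,\vartheta,\chi)&=\int_0^1\Bigl(p\zeta_z^2+\frac p\beta\vartheta^2+Kp|\chi|^2+2g\rho\zeta\,\one\cdot\chi\Bigr)\rd z,\\
 \cA_1(\zeta,\vartheta,\chi)&=\int_0^1\Bigl(\frac p\beta\vartheta\bigl[a(\vartheta-\zeta\theta_z)+b(\chi_\rv-\zeta\dz q_\rv)\bigr]+(Kp\chi+g\rho\zeta\one)\cdot(\chi-\zeta q_z)\Bigr)\rd z,\\
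 \cA_2(\zeta,\vartheta,\chi)&=\int_0^1\bigl(p\zeta_z(\zeta_z-\vartheta)+g\rho\zeta\,\one\cdot\chi\bigr)\rd z,
\end{align*}
and $\cA=\cA_1+k\cA_2$.

\begin{asu}\label{asu}
A compact set $\cK\subset\cO$ and positive numbers $M_0,k,K,\nu$ are fixed.
\begin{enumerate}[({A}1)]
\item The data $(U_0,w_0)$ satisfy \eqref{eq:bc}, $U_0$ takes values in $\cK$, and
\[
 \|U_0\|_{\rH^2}+\|\dz Y_0\|_{\rH^2}+\|\dz w_0\|_2+\eps\|w_0\|_{\rH^2}\le M_0,\qquad\|r_0\|_2\le M_0\eps .
\]
For $\eps=0$ the datum $U_0$ is thus hydrostatic, and no $w_0$ is prescribed.
\item We have $k\rho_0Q(q_0)\le\mu-\nu$. For every $x\in\T^2$, the forms associated with $U_0$ satisfy
\begin{equation}\label{eq:column}
 \min\{\cE,\cA\}(\zeta,\vartheta,\chi)\ge\nu\int_0^1\bigl(\zeta_z^2+\vartheta^2+|\chi|^2\bigr)\rd z\qquad\text{for all }\zeta,\vartheta,\chi.
\end{equation}
\end{enumerate}
\end{asu}

\noindent
Condition (A2) involves neither the velocity nor horizontal derivatives, and it does not refer to saturation. The datum $w_0$ need not be related to the hydrostatic vertical velocity, so sound waves with vertical velocity of order one are admitted.

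\begin{thm}[Uniform well-posedness]\label{thm:exist}
Assume {\normalfont(S1)} and {\normalfont(S2)}. There are $\tau,M>0$ and a compact set $\cK'\subset\cO$, depending only on the equations and on $\cK,M_0,k,K,\nu$, with the following property. For every $\eps\in[0,1]$ and all data as in Assumption~\ref{asu}, system \eqref{eq:sys} has a unique strong solution on $[0,\tau]$. It takes values in $\cK'$ and satisfies
\begin{equation}\label{eq:bound}
 N_\eps(\tau)\le M .
\end{equation}
\end{thm}

\noindent
The case $\eps=0$ is the local well-posedness of the moist compressible primitive equations for large data. Lipschitz dependence on the data is the case $\eps=0$ of the next theorem.

\begin{thm}[Hydrostatic limit]\label{thm:limit}
Let $(U^\eps,w^\eps)$ and $(\bar U,\bar w)$ be solutions given by Theorem~\ref{thm:exist}, with parameters $\eps\in[0,1]$ and $0$, respectively. Then
\begin{equation}\label{eq:rate}
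 \|U^\eps-\bar U\|_{\rL^\infty(0,\tau;\rL^2)}+\|Y^\eps-\bar Y\|_{\rL^2(0,\tau;\rH^1)}\le C\bigl(\eps+\|U^\eps_0-\bar U_0\|_2\bigr),
\end{equation}
where $C$ depends on the same quantities as $\tau$. If $\eps\to0$ and $U_0^\eps\to\bar U_0$ in $\rL^2$, then $U^\eps\to\bar U$ in $\rC([0,\tau];\rH^s)$ for all $s<2$, and $w^\eps\rightharpoonup\bar w$ in $\rL^2(0,\tau;\rH^1)$.
\end{thm}

\noindent
Condition \eqref{eq:column} can be checked by means of a $3\times3$ matrix. For a given state put
\begin{gather*}
 P=\sup_x\frac1\pi\Bigl(\frac{\max_zp}{\min_zp}\Bigr)^{1/2},\qquad a_*=\inf\frac a\beta,\qquad b_*=\sup\frac{|b|}\beta,\qquad g_*=\sqrt3\,g\sup e^{-\theta},\\
 \Gamma_1=\sup\frac{|a\theta_z+b\,\dz q_\rv|}{\beta},\qquad\Gamma_2=\sup|q_z| .
\end{gather*}

\begin{prop}\label{prop:explicit}
Inequality \eqref{eq:column} holds for some $\nu>0$ if the quadratic form
\begin{equation}\label{eq:matrix}
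 (k-g_*\Gamma_2P^2)\xi_1^2+a_*\xi_2^2+K\xi_3^2-(k+\Gamma_1P)\xi_1\xi_2-b_*\xi_2\xi_3-\bigl((1+k)g_*+K\Gamma_2\bigr)P\xi_1\xi_3
\end{equation}
is positive definite. In particular, for every compact $\cK\subset\cO$ there are $k,K,\nu$ such that {\normalfont(A2)} holds whenever $U_0$ takes values in $\cK$ and $\|\dz(\theta_0,q_0)\|_\infty$ is small enough.
\end{prop}

\noindent
Realistic profiles are within this range. Suppose that heat and moisture diffuse at the same rate in dry air, $\kappa=c_{\mathrm{pd}}-R_\rd$, and that $\mu\ge\rho Q$. Consider a hydrostatic layer of depth $11$\,km with surface temperature $300$\,K and lapse rate at most $6.5$\,K/km in modulus. Let $q\ge0$, $q_\rv\le0.02$, $q_\rc+q_\rr\le0.003$ and $\Gamma_2\le0.1$, which is about $9$\,g/kg per km. For
\[
 (R_\rd,R_\rv,c_{\mathrm{pd}},c_{\mathrm{pv}},c_1)=(287,462,1005,1870,4190)\ \mathrm{J/(kg\,K)}
\]
one finds $P\le0.7$, $a_*\ge2.4$, $b_*\le0.3$, $g_*\le3.2$ and $\Gamma_1\le1.3$. Take $k=0.9$ and $K=60$. After minimization in $\xi_3$, the form \eqref{eq:matrix} is at least $0.44\,\xi_1^2-1.84\,|\xi_1\xi_2|+2.39\,\xi_2^2$, which is positive definite.

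The last result shows that the rate cannot be improved and that (A2) cannot be omitted. We do not claim that (A2) is the weakest possible condition.

\begin{thm}[Optimal rate and failure of stability]\label{thm:sharp}
Consider the moist system \eqref{eq:moist}.
\begin{enumerate}[(a)]
\item There are smooth data, independent of $\eps$ and satisfying Assumption~\ref{asu}, with $U_0^\eps=\bar U_0$ and
\[
 \liminf_{\eps\to0}\eps^{-1}\|U^\eps-\bar U\|_{\rL^\infty(0,\tau;\rL^2)}>0 .
\]
\item Let $L>2\pi$. There are smooth, dry, hydrostatic data at rest $\bar U_0$ and $U_0^n$, satisfying {\normalfont(A1)}, with $U_0^n\to\bar U_0$ in $\rC^\infty(\overline\Omega)$ and $\max\bar T_0/\min\bar T_0=e^L$, for which the following holds. Choose any $\eps_n\in[0,e^{-2n}]$. Then there is no $\tau>0$ such that strong solutions with these data, and with parameters $0$ and $\eps_n$, exist on $[0,\tau]$, stay in a fixed compact subset of $\cO$, and satisfy \eqref{eq:bound} and \eqref{eq:rate} with constants independent of $n$.
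\end{enumerate}
\end{thm}

\section{Differentiation along the flow}\label{sec:flow}
\noindent
We use the following consequences of the Sobolev and Agmon inequalities in two and three dimensions:
\begin{equation}\label{eq:sob}
\begin{gathered}
 \|f\|_3+\|f\|_{4,2}\le C\|f\|_{\rH^{1/2}}\le C\|f\|_2^{1/2}\|f\|_{\rH^1}^{1/2},\qquad
 \|f\|_\infty\le C\|f\|_{\rH^1}^{1/2}\|f\|_{\rH^2}^{1/2},\\
 \|f\|_{\infty,2}\le C\|f\|_{\rH^{5/4}},\qquad\|f\|_{\infty,2}\le C\|f\|_2^{1/2}\|f\|_{\rH^2}^{1/2}.
\end{gathered}
\end{equation}
If $f$ vanishes at $z=0$, then also
\begin{equation}\label{eq:sob0}
 \|f\|_{j,\infty}\le\|f_z\|_{j,2},\qquad
 \|f\|_{4,\infty}\le\bigl(2\|f\|_{\infty,2}\|f_z\|_2\bigr)^{1/2}\le C\|f_z\|_2^{3/4}\|f\|_{\rH^2}^{1/4}.
\end{equation}
Elliptic regularity for $\Delta$ and $\rL_\rH$, with Dirichlet or Neumann conditions, is used without comment.

For fixed $\eps>0$, local existence follows from the classical iteration, compare \cite{Va,DKLT}. We recall the argument because our viscosity is anisotropic.

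\begin{lem}\label{lem:local}
Let $\eps>0$, and let $(U_0,w_0)\in\rH^2$ satisfy \eqref{eq:bc}, with $U_0$ taking values in a compact subset of $\cO$. Then there is a unique strong solution on an interval whose length depends only on $\eps$, on this set and on $\|(U_0,w_0)\|_{\rH^2}$. The pair $(U,w)$ is continuous with values in $\rH^2$.
\end{lem}

\begin{proof}
Write $X=(Y,w)$. Let $\hat X$ have the prescribed initial and boundary values, with $\|(\hat X,\nabla^2\hat X,\dt\hat X)\|_\V\le M$ on $(0,t)$. Solve \eqref{eq:sigma} with the velocity $\hat u$. As $\|\hat u\|_{\rL^1\rH^3}\le Ct^{1/2}M$, we obtain $\sigma\in\rC([0,t];\rH^2)$ and $\dt\sigma\in\rL^\infty\rH^1$. For small $t$, the pair $(\sigma,\hat X)$ is close to its initial value in $\rW^{1,4}$.

Evaluate all coefficients and lower order terms in \eqref{eq:v}--\eqref{eq:w} at $(\sigma,\hat X)$, and solve for $q,\theta,v,w$ in this order. Each problem has the form $c\,\dt X-\Delta X=f$ or $c\,\dt X-\rL_\rH X=f$ with $c>0$, and is solved by Galerkin's method. The lower order terms are bounded in $\rL^4\rH^1$, and their time derivatives in $\rL^2\rL^{3/2}$. We test the time-differentiated equations with $\dt X$ and then use elliptic regularity. This bounds the above norm of $X$ by a constant independent of $M$, plus a term which tends to zero with $t$. Thus $\hat X\mapsto X$ preserves the ball if $M$ is large and $t$ is small.

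For two arguments, the difference of the densities satisfies $\|\sigma_1-\sigma_2\|_{\rL^\infty\rH^1}\le C\|\hat u_1-\hat u_2\|_{\rL^1\rH^2}$. Since $\nabla\hat X_i\in\rL^4\rL^\infty$ and $\dt X_i,\nabla^2X_i\in\rL^4\rL^3$, the forcing in the triangular system for $X_1-X_2$ is bounded in $\rL^4\rL^2$ by $C\|\hat X_1-\hat X_2\|_{\rL^\infty\rH^1\cap\rL^2\rH^2}$. So the map is a contraction in the latter norm for small $t$. Finally, $\rL^2\rH^3\cap\rH^1\rH^1\hookrightarrow\rC([0,t];\rH^2)$.
\end{proof}

\noindent
In the rest of this section and in the next one, $(U,w)$ is a strong solution on $[0,t]$ whose data satisfy (A1). We assume that $U$ takes values in a fixed compact convex neighborhood $\cK'\subset\cO$ of $\cK$ and that $N_\eps(t)\le M$. Constants $C$, and the word \emph{bounded}, refer to bounds that may depend on $M$ but not on $\eps$ or $t$. Constants $C_0$ are independent of $M$ as well. A quantity is $o(1)$ if it is at most $C$ times a fixed positive power of $t$, and $\simeq$ denotes equality up to $o(1)$. We always take $t\le t_0(M)\le1$ with $t_0(M)$ small. Integrals over $\Omega$ and $(0,t)\times\Omega$ are written $\int$ and $\iint$.

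We say that a function is \emph{of type $A$} if it is bounded in $\V$, and \emph{of type $B$} if it is bounded in $\rL^\infty\rH^1$. Thus
\[
 c,\ \nabla U,\ \eps\nabla w\ \text{ are of type }B,\qquad
 u,\ u_z,\ \dot U,\ \dot c,\ \nabla^2Y,\ \eps\dot w,\ \eps\nabla^2w,\ r/\eps\ \text{ are of type }A .
\]
For $r/\eps$ this follows from \eqref{eq:w}. Type $B$ implies type $A$, and both types are preserved under multiplication by $c$. Since $\V\hookrightarrow\rL^4\rL^3\cap\rL^2\rL^6$,
\begin{equation}\label{eq:products}
 AB,\ B^3\ \text{ are bounded in }\rL^4\rL^2,\qquad A^2,\ AB^2,\ B\nabla A\ \text{ are bounded in }\rL^2\rL^{3/2}.
\end{equation}
H\"older's inequality gives the two rules by which we discard terms:
\begin{equation}\label{eq:rules}
 \iint|f_1f_2|\le t^{1/4}\|f_1\|_{\rL^4\rL^2}\|f_2\|_{\rL^2\rL^2},\qquad
 \iint|f_1f_2|\le Ct^{1/4}\|f_1\|_{\rL^2\rL^{3/2}}\|f_2\|_\V .
\end{equation}
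From \eqref{eq:sob} and \eqref{eq:sob0} we get
\begin{equation}\label{eq:aniso}
 \|\nabla(Y,\eps w)\|_{\rL^4\rL^\infty}+\|u\|_{\rL^4\rL^{4,\infty}}+\|\nH w\|_{\rL^2\rL^{2,\infty}}+\eps^{1/4}\|\nH w\|_{\rL^2\rL^{4,\infty}}\le C,
\end{equation}
without the last term if $\eps=0$. Moreover, by (S2) and the identities
\begin{equation}\label{eq:dtYz}
 \dt U=\dot U-u\cdot\nabla U,\qquad\dt Y_z=\dz\dot Y-u_z\cdot\nabla Y-u\cdot\nabla Y_z,
\end{equation}
we have
\begin{equation}\label{eq:time}
 \|F\|_{\rL^4\rH^1}+\|\dt U\|_{\rL^4\rL^2\cap\rL^2\rL^3}+\|\dt Y_z\|_{\rL^2\rL^2}\le C .
\end{equation}
Interpolation with the $\rH^2$ bound yields
\begin{equation}\label{eq:close}
 \|U-U_0\|_{\rL^\infty\rW^{1,4}}=o(1),\qquad\text{hence}\qquad\|U-U_0\|_{\rL^\infty\rL^\infty}=o(1).
\end{equation}

The horizontal gradient of $w$ is not of type $A$. The following lemma treats the two critical expressions in which it occurs.

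\begin{lem}\label{lem:vertical}
For every $\phi$ of type $A$,
\begin{equation}\label{eq:critical}
 \bigl\||Y_z-\dz Y_0|\,|\nH w|\bigr\|_{\rL^2\rL^2}+\iint|\nabla U_z|\,|\nH w|\,|\phi|=o(1).
\end{equation}
Furthermore, $\||U_z|\,|\nH w|\|_{\rL^2\rL^2}\le C_0\|\nH w\|_{\rL^2\rL^2}+o(1)$. If $\eps=0$, then $\|Y_z-\dz Y_0\|_{\rL^\infty\rL^{\infty,2}}=o(1)$.
\end{lem}

\begin{proof}
Since $d=\dot\theta-\dot\psi$, equation \eqref{eq:theta} reads $\gamma\dot\theta=a\Delta\theta+b\Delta q_\rv+\beta\dot\psi+F_\theta$. Set
\[
 \cL Y=\bigl((\rho Q)^{-1}\rL_\rH v,\ \gamma^{-1}(a\Delta\theta+b\Delta q_\rv),\ \Delta q\bigr).
\]
By \eqref{eq:r} we have $\rD r=\dz\dot\psi-u_z\cdot\nabla\psi+\dot G$, which is bounded in $\rL^2\rL^2$. We differentiate the equations for $Y$ in $z$. The function $y=Y_z-\dz Y_0$ then solves
\begin{equation}\label{eq:y}
 \rD y-\cL y=f+\frac\beta\gamma\rD r\,e_\theta,\qquad y|_{z=0,1}=0,\qquad y(0)=0,
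\end{equation}
where $e_\theta$ is the unit vector of the $\theta$-component. The function $f$ consists of $\cL\dz Y_0$, terms $\dz(cF)$ and terms $AB$. So it is bounded in $\rL^4\rL^2$.

\step{1}{Maximal regularity}
Let $\cL_0$ be the operator $\cL$ with the coefficients at time zero and with domain $\rH^2\cap\rH^1_0$. It is triangular, and its diagonal entries are self-adjoint and negative in weighted $\rL^2$-spaces. By de Simon's theorem \cite{dS}, the generator of a bounded analytic semigroup on a Hilbert space has maximal $\rL^\ell$-regularity for $1<\ell<\infty$. We apply this with $\ell=2,3$ and put $X_\ell=\mathrm B^{2-2/\ell}_{2,\ell}(\Omega)$. For any $y$ with zero initial and boundary values we obtain
\[
 \|y\|_{(\ell)}\coloneqq\|\dt y\|_{\rL^\ell\rL^2}+\|y\|_{\rL^\ell\rH^2}+\|y\|_{\rL^\infty X_\ell}\le C_0\|\dt y-\cL_0y\|_{\rL^\ell\rL^2}.
\]
By \eqref{eq:close} we may replace $\cL_0$ by $\cL$. For the transport term we use $\|y\|_{\rH^{3/2}}\le C\|y\|_{X_\ell}^{\ell/4}\|y\|_{\rH^2}^{1-\ell/4}$, which gives, for every $\eta>0$,
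\[
 \|u\cdot\nabla y\|_2^\ell\le\|u\|_{4,\infty}^\ell\|\nabla y\|_{4,2}^\ell\le\eta\|y\|_{\rH^2}^\ell+C_\eta\|u\|_{4,\infty}^4\|y\|_{X_\ell}^\ell .
\]
Gronwall's lemma and \eqref{eq:aniso} now imply $\|y\|_{(\ell)}\le C\|\rD y-\cL y\|_{\rL^\ell\rL^2}$. Solvability follows by the method of continuity.

Accordingly, the solution of \eqref{eq:y} splits as $y=y_1+y_2e_\theta$, corresponding to the two terms on the right. Since $\|f\|_{\rL^3\rL^2}\le Ct^{1/12}$ and $X_3\hookrightarrow\rH^{5/4}$,
\begin{equation}\label{eq:y1}
 \|y_1\|_{\rL^\infty\rL^{\infty,2}}+\|\nabla y_1\|_{\rL^4\rL^{4,2}}=o(1),\qquad\|y_2\|_{(2)}+\|\rD y_2\|_{\rL^2\rL^2}\le C .
\end{equation}
If $\eps=0$, then $r=0$ and $y_2=0$. This proves the last assertion.

\step{2}{The acoustic part}
We test $\frac\gamma a\rD y_2-\Delta y_2=\frac\beta a\rD r$ with $y_2$ and move $\rD$ away from $r$:
\[
 \ddt\int\Bigl(\frac\gamma{2a}y_2^2-\frac\beta ary_2\Bigr)+\|\nabla y_2\|_2^2=\frac12\int\rD^*\Bigl(\frac\gamma a\Bigr)y_2^2-\int r\,\rD^*\Bigl(\frac\beta ay_2\Bigr).
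\]
Here $\|r\|_2\le C\eps$ and $\|y_2\|_2\le Ct^{1/2}$, and $\rD^*(\beta y_2/a)$ is bounded in $\rL^2\rL^2$. The first term on the right is at most $C\|A\|_3\|y_2\|_2\|\nabla y_2\|_2$. Gronwall's lemma gives $\|y_2\|_\V^2\le C\eps t^{1/2}$. Interpolating with the bound in $\rL^\infty\rH^1$, we find
\begin{equation}\label{eq:y2}
 \|y_2\|_{\rL^\infty\rL^{4,2}}+\|\nabla y_2\|_{\rL^4\rL^2}\le C\eps^{1/4}t^{1/8}.
\end{equation}

\step{3}{Conclusion}
H\"older's inequality gives
\begin{align*}
 \bigl\||y|\,|\nH w|\bigr\|_2&\le\|y_1\|_{\infty,2}\|\nH w\|_{2,\infty}+\|y_2\|_{4,2}\|\nH w\|_{4,\infty},\\
 \int|\nabla Y_z|\,|\nH w|\,|\phi|&\le\bigl(\|\nabla(y_1+\dz Y_0)\|_{4,2}\|\nH w\|_{2,\infty}+\|\nabla y_2\|_2\|\nH w\|_{4,\infty}\bigr)\|\phi\|_{4,2}.
\end{align*}
By \eqref{eq:aniso}, \eqref{eq:y1} and \eqref{eq:y2}, the powers of $\eps$ cancel, and the assertions on $Y_z$ follow. For $\sigma_z=r-\theta_z-G$ we note in addition that $r\nH w=(r/\eps)(\eps\nH w)$ has the form $AB$, while the products of $\nH w$ with $\nabla r$ and $\nabla G$ have the form $B\nabla A$.
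\end{proof}

\noindent
Now let $\eps>0$. Then $u\in\rL^2\rH^3$ and $\dt(Y,w)\in\rL^2\rH^1$. The equations show that $\dt\dot Y\in\rL^2(\rH^1)'$ and $\dt\dot w\in\rL^2\rH^{-1}$. Integrals containing these derivatives are understood as duality pairings. The Lions--Magenes chain rule applies and, by \eqref{eq:rules}, gives
\begin{equation}\label{eq:chain}
 \iint cf\,\rD f=\frac12\Bigl[\int cf^2\Bigr]_0^t-\frac12\iint(\rD^*c)f^2\simeq\frac12\Bigl[\int cf^2\Bigr]_0^t
\end{equation}
for each component $f$ of $(\dot Y,d,\eps\dot w,pr/\eps)$.

\begin{lem}\label{lem:comm}
Let $\eps>0$. Then $\rD\nabla(U,\eps w)$ is bounded in $\rL^2\rL^2$, and $\rD F$ is bounded in $\rL^2\rL^{3/2}$. For $\phi$ of type $A$ and each component $f$ of $Y$,
\begin{equation}\label{eq:comm}
 \iint c\phi\,\rD\Delta f\simeq-\iint c\,\nabla\phi\cdot(\nabla\dot f-\dz f_0\nabla w).
\end{equation}
Moreover,
\begin{gather}
 \eps^2\iint c\,\dot w\,\rD\Delta w\simeq-\eps^2\iint c\,|\nabla\dot w|^2,\label{eq:commw}\\
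 \iint\dot v\cdot\rD\rL_\rH v\le-C_0^{-1}\|\nabla\dot v\|_{\rL^2\rL^2}^2+C_0\|\nabla w\|_{\rL^2\rL^2}^2+o(1).\label{eq:commv}
\end{gather}
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq:Dgrad}
 \rD\partial_jf=\partial_j\dot f-\partial_jv\cdot\nH f-f_z\partial_jw .
\end{equation}
If $f$ is a component of $U$, the last term is controlled by Lemma~\ref{lem:vertical} for $j=1,2$, and has the form $AB$ for $j=3$. If $f=\eps w$, it always has the form $AB$. This proves the first claim. The second follows from (S2) and \eqref{eq:products}, because the material derivative of the Lipschitz term is at most $C(1+|u|+|\dot U|)$ almost everywhere.

Let $Z$ be a vector field. If $Z_3$ or $\phi$ vanishes at $z=0,1$, then
\begin{equation}\label{eq:weak}
 \iint\phi\,\rD^*\dv Z=-\iint\bigl(\rD^*Z-(Z\cdot\nabla)u\bigr)\cdot\nabla\phi .
\end{equation}
Indeed, for smooth $\phi$ with compact support in time, the left side equals $\iint Z\cdot\nabla\rD\phi$. There are no boundary terms, since $u$ is tangential. Commuting $\nabla$ and $\rD$ gives \eqref{eq:weak}, and the general case follows by density.

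We take $Z=\nabla f$ and the test function $c\phi$. The difference $(\rD^*-\rD)\Delta f$ has the form $A^2$, and $\nabla(c\phi)=c\nabla\phi+AB$. By \eqref{eq:Dgrad},
\[
 \rD^*\nabla f-(\nabla f\cdot\nabla)u=\nabla\dot f-f_z\nabla w-(\nH f\cdot\nH w)e_3+AB .
\]
In the second term, \eqref{eq:critical} allows us to replace $f_z$ by $\dz f_0$. The third term contributes
\[
 \iint(\nH f\cdot\nH w)\,\dz(c\phi)=-\iint\bigl(\nH f_z\cdot\nH w+\nH f\cdot\nH w_z\bigr)c\phi=o(1),
\]
by \eqref{eq:critical} and \eqref{eq:rules}. This proves \eqref{eq:comm}.

For $f=\eps w$ and $\phi=\eps\dot w$, the term $f_z\nabla w$ has the form $AB$, and $\dz(\nH f\cdot\nH w)$ has the form $B\nabla A$. This gives \eqref{eq:commw}. For \eqref{eq:commv} we repeat the computation with $Z=\mu\nabla v_j+(\mu+\lambda)(\divH v)e_j$ and $\phi=\dot v_j$, $j=1,2$. We then use Young's inequality and
\[
 \mu\|\nabla\dot v\|_2^2+(\mu+\lambda)\|\divH\dot v\|_2^2\ge\min\{\mu,2\mu+\lambda\}\|\nabla\dot v\|_2^2.\qedhere
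\]
\end{proof}

\section{Uniform estimates}\label{sec:uniform}
\noindent
We first note that \eqref{eq:column} implies the pointwise inequality
\begin{equation}\label{eq:pointwise}
 \mathfrak a(\xi,\vartheta,\chi)\coloneqq\frac p\beta\vartheta(a\vartheta+b\chi_\rv)+Kp|\chi|^2+kp\,\xi(\xi-\vartheta)\ge\nu(\xi^2+\vartheta^2+|\chi|^2)
\end{equation}
for $(\xi,\vartheta,\chi)\in\R^5$. To see this, let $\phi_n$ have mean zero and $\rL^2$-norm one, with supports shrinking to a point. Evaluate $\cA$ at $(\xi\int_0^z\phi_n,\vartheta\phi_n,\chi\phi_n)$, and note that the first entry tends to zero uniformly.

\begin{prop}\label{prop:apriori}
In the setting of Section~\ref{sec:flow}, let $\eps>0$ and assume {\normalfont(A2)}. Then $N_\eps(t)\le C_0$ for $t\le t_0(M)$.
\end{prop}

\begin{proof}
The first three steps bound the material derivatives and $Y$. The last two bound the density and the third derivatives of $\eps w$. Terms covered by \eqref{eq:products} and \eqref{eq:rules} are discarded. By \eqref{eq:close}, the coefficients of a quadratic expression in $\nabla A$ may be evaluated at $U_0$. The forms $\cE,\cA_i,\mathfrak a$ refer to $U_0$, and $W=(w,\dot\theta,\dot q)$.

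\step{1}{The energy identity}
Put $\cR=pr=p_z+g\rho Q$. Since $\rD^*\rho=0$, formula \eqref{eq:Dgrad} gives
\begin{equation}\label{eq:DR}
 \rD^*\cR=\dz\dot p+g\rho\dot Q+J,\qquad\dot p=p(\dot\theta-d),\qquad J=p_z\divH v-v_z\cdot\nH p .
\end{equation}
In particular, $\rD^*\cR$ is bounded in $\rL^2\rL^2$. By \eqref{eq:aniso} and Lemma~\ref{lem:comm}, $J$ is bounded in $\rL^4\rH^1$ and $\rD^*J$ in $\rL^2\rL^{3/2}$. We apply $\rD^*$ to \eqref{eq:w} and test with $c\dot w$. By \eqref{eq:chain} and Lemma~\ref{lem:comm},
\begin{equation}\label{eq:wenergy}
 \frac{\eps^2}2\Bigl[\int c\rho Q\dot w^2\Bigr]_0^t+\mu\eps^2\iint c\,|\nabla\dot w|^2+\iint c\,\dot w\,\rD^*\cR\simeq0 .
\end{equation}
Take $c=1$. The difference $\dz\dot w-\rD d=u_z\cdot\nabla w-\rD\divH v$ is bounded in $\rL^2\rL^{3/2}$. Hence
\[
 \iint\dot w\,\dz\dot p\simeq\iint p(d-\dot\theta)\rD d\simeq\frac12\Bigl[\int pd^2\Bigr]_0^t-\iint p\dot\theta\,\rD d .
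\]
In the other two terms of \eqref{eq:DR} we integrate by parts along the flow:
\[
 \iint(g\rho\dot Q+J)\dot w\simeq\Bigl[\int(g\rho\dot Q+J)w\Bigr]_0^t-\iint g\rho w\,\rD\dot Q .
\]
By \eqref{eq:q} and \eqref{eq:comm},
\[
 -\iint g\rho w\,\rD\dot Q\simeq\iint g\rho\,\nabla w\cdot\bigl(\nabla\dot Q-(\one\cdot\dz q_0)\nabla w\bigr).
\]
Next we apply $\rD$ to \eqref{eq:theta} and \eqref{eq:q}, test with $p\dot\theta/\beta$ and $Kp\dot q$, and use \eqref{eq:comm} again. The first of these identities contains $\iint p\dot\theta\,\rD d$, so this singular term cancels in the sum. Among the terms with vertical derivatives, those containing the factor $w_z$ are $o(1)$. We arrive at
\begin{equation}\label{eq:id1}
\begin{aligned}
 &\frac12\Bigl[\int\Bigl(\eps^2\rho Q\dot w^2+pd^2+\frac p\beta\dot\theta^2+Kp|\dot q|^2+2(g\rho\dot Q+J)w\Bigr)\Bigr]_0^t+\mu\eps^2\iint|\nabla\dot w|^2\\
 &\quad+\sum_{i=1}^2\int_0^t\!\!\int_{\T^2}\cA_1(\partial_iW)+\iint\Bigl(\frac p\beta\dz\dot\theta\,(a\,\dz\dot\theta+b\,\dz\dot q_\rv)+Kp|\dz\dot q|^2\Bigr)\simeq0 .
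\end{aligned}
\end{equation}

\step{2}{Dissipation of the vertical velocity}
By \eqref{eq:w} we have $\eps^{-2}\cR=\mu\Delta w-\rho Q\dot w+cw_z$. Therefore
\[
 \frac1{2\eps^2}\Bigl[\int\cR^2\Bigr]_0^t\simeq\iint(\mu\Delta w-\rho Q\dot w)\,\rD^*\cR .
\]
The term with $\dot w$ is given by \eqref{eq:wenergy} with $c=\rho Q$. Since $\DeltaH w$ vanishes at $z=0,1$, we have $\int\Delta w\,\dz\dot p=\int\nabla w_z\cdot\nabla\dot p$. Here $\nabla\dot p=p(\nabla\dot\theta-\nabla w_z)+AB$. Moreover, $\iint w_{zz}(g\rho\dot Q+J)=o(1)$, and
\[
 \iint\DeltaH w\,(g\rho\dot Q+J)\simeq-\iint g\rho\,\nH w\cdot\nH\dot Q .
\]
After division by $\mu$, these relations give
\begin{equation}\label{eq:id2}
\begin{aligned}
 &\frac1{2\mu}\Bigl[\int\bigl(\eps^{-2}\cR^2-\eps^2\rho^2Q^2\dot w^2\bigr)\Bigr]_0^t-\eps^2\iint\rho Q|\nabla\dot w|^2\\
 &\qquad+\sum_{i=1}^2\int_0^t\!\!\int_{\T^2}\cA_2(\partial_iW)+\iint pw_{zz}(w_{zz}-\dz\dot\theta)\simeq0 .
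\end{aligned}
\end{equation}

\step{3}{Use of the column condition}
Adding $k$ times \eqref{eq:id2} to \eqref{eq:id1}, we obtain
\[
 \frac12[E]_0^t+\eps^2\iint(\mu-k\rho Q)|\nabla\dot w|^2+\sum_{i=1}^2\int_0^t\!\!\int_{\T^2}\cA(\partial_iW)+\iint\mathfrak a(w_{zz},\dz\dot\theta,\dz\dot q)\simeq0,
\]
where
\[
 E=\int_{\T^2}\cE(W)+\int\Bigl(\frac{\rho Q}\mu(\mu-k\rho Q)\eps^2\dot w^2+\frac k{\mu\eps^2}\cR^2+p(d^2-w_z^2)+2Jw\Bigr).
\]
By (A1) and the equations, $E(0)\le C_0$. By \eqref{eq:close}, $\|\divH v\|_2+\|J\|_2\le C_0$, so the last two terms of $E$ are at most $C_0(1+\|w_z\|_2)$ in modulus. For almost every $(t,x)$, the functions $w$, $\partial_1w$ and $\partial_2w$ belong to $\rH^1_0(0,1)$. Hence (A2) and \eqref{eq:pointwise} yield
\[
 \|(w_z,\dot\theta,\dot q,\eps\dot w)\|_\V+\|r/\eps\|_{\rL^\infty\rL^2}\le C_0 .
\]
Now apply $\rD$ to \eqref{eq:v} and test with $\dot v$. By \eqref{eq:commv}, $\|\dot v\|_\V\le C_0$. Equation \eqref{eq:w} gives $\eps\|w\|_{\rL^\infty\rH^2}\le C_0$. Together with \eqref{eq:close}, this implies $\|F\|_{\rL^\infty\rL^2}\le C_0$, while $\|F\|_{\rL^2\rH^1}=o(1)$. Reading \eqref{eq:q}, \eqref{eq:theta} and \eqref{eq:v} as elliptic equations, we conclude that
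\begin{equation}\label{eq:level1}
 \|(\nabla^2Y,\dot Y,w_z,\eps\dot w)\|_\V+\|(Y,\eps w)\|_{\rL^\infty\rH^2}\le C_0 .
\end{equation}

\step{4}{Horizontal derivatives of the density}
By \eqref{eq:sigma},
\[
 \rho\,\rD\DeltaH\sigma=-\rho\DeltaH d-\rho\DeltaH u\cdot\nabla\sigma-2\rho\sum_{i=1}^2\partial_iu\cdot\nabla\partial_i\sigma .
\]
On the right, the terms containing $v$ are bounded in $\rL^2\rL^2$. Set
\[
 \Phi=\rho(\DeltaH w-2\nH w\cdot\nH\theta),\qquad Z=\nH w_z+\sigma_z\nH w .
\]
Then $\Phi=0$ at $z=0,1$, and $\|Z\|_{\rL^2\rL^2}\le C_0$ by Lemma~\ref{lem:vertical} and \eqref{eq:level1}. In view of \eqref{eq:r}, the terms containing $w$ add up to
\[
 -\Phi_z-2\rho\,\nH w\cdot\nH(r-G)-2\rho Z\cdot\nH\theta .
\]
The last two are bounded in $\rL^{4/3}\rL^2$, by \eqref{eq:aniso} and because $r/\eps$ is of type $A$. We test with $\DeltaH\sigma=\DeltaH\psi-\DeltaH\theta$ and use $\psi_z=r-G$. This gives
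\begin{equation}\label{eq:tangential}
 \frac12\Bigl[\int\rho|\DeltaH\sigma|^2\Bigr]_0^t+\iint\nH\Phi\cdot\nH r\simeq-\iint\Phi\,\DeltaH G+\iint\Phi_z\DeltaH\theta .
\end{equation}
The function $\DeltaH G$ is of type $A$, and
\[
 \Phi_z=\rho\divH Z-\rho\,\nH(\sigma_z+2\theta_z)\cdot\nH w-2\rho Z\cdot\nH\theta .
\]
By \eqref{eq:critical} and \eqref{eq:level1}, the right side of \eqref{eq:tangential} is therefore
\[
 \simeq\iint\rho\,\nH w\cdot\nH\DeltaH G-\iint\rho Z\cdot\nH\DeltaH\theta\le C_0 .
\]
On the left, up to terms bounded in $\rL^4\rL^2$,
\[
 \eps\nH\Phi=\eps\rho\,\nH\DeltaH w,\qquad\eps^{-1}\nH r=\eps p^{-1}(\mu\nH\Delta w-\rho Q\,\nH\dot w).
\]
We integrate by parts once in $z$ and once in $x$. The error terms have the form $AB\nabla A$, and we find
\[
 \eps^2\iint e^{-\theta}\,\nH\DeltaH w\cdot\nH w_{zz}\simeq\eps^2\iint e^{-\theta}|\DeltaH w_z|^2 .
\]
Hence $\iint\nH\Phi\cdot\nH r\ge C_0^{-1}\|\eps\nabla\DeltaH w\|_{\rL^2\rL^2}^2-C_0$. It follows that
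\begin{equation}\label{eq:level2}
 \|\DeltaH\sigma\|_{\rL^\infty\rL^2}+\|\eps\nabla\DeltaH w\|_{\rL^2\rL^2}\le C_0 .
\end{equation}

\step{5}{The hydrostatic defect}
Let $\Pi=(1-\eps^2\Delta)^{-1}$ with Dirichlet conditions. By the spectral theorem, $\Pi$ is bounded on $\rH^1_0$ and on $\rH^2\cap\rH^1_0$, uniformly in $\eps$. Moreover, $\eps\|\nabla\Pi f\|_2\le\|f\|_2$ and, since $\theta_z$ vanishes on the boundary,
\[
 \|(\Pi-1)\theta_z\|_{\rH^j}\le C_0\eps\|\theta_z\|_{\rH^{j+1}},\qquad j=0,1.
\]
Set $\tilde r=\sigma_z+\Pi\theta_z+G=r+(\Pi-1)\theta_z$. Then $\tilde r/\eps$ is of type $A$. In the identity $\rD\sigma_z=-w_{zz}-\divH v_z-u_z\cdot\nabla\sigma$ we eliminate $w_{zz}$ by means of \eqref{eq:w}. The result is $\mu\eps^2\rD\tilde r+p\tilde r=\eps H$, where
\[
 H=\eps^{-1}p(\Pi-1)\theta_z-\eps(\rho Q\dot w-\mu\DeltaH w-cw_z)+\mu\eps\bigl(\rD\Pi\theta_z+\dot G-\divH v_z-u_z\cdot\nabla\sigma\bigr).
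\]
We claim that $\|\nabla H\|_{\rL^2\rL^2}\le C_0$. The term $\eps\nabla(u_z\cdot\nabla\sigma)$ is bounded in $\rL^4\rL^2$. Next,
\[
 \eps\|\nabla\rD\Pi\theta_z\|_2\le\|\dt\theta_z\|_2+C_0\|\eps u\|_{\rH^2}\|\theta_z\|_{\rH^2},
\]
and $\|\dt\theta_z\|_{\rL^2\rL^2}\le C_0$ by \eqref{eq:dtYz}, because $\|u\|_{\rL^4\rL^{4,\infty}}\|\nabla\theta_z\|_{\rL^4\rL^{4,2}}\le C_0$ by \eqref{eq:level1}. The other terms are controlled directly by \eqref{eq:level1} and \eqref{eq:level2}. This proves the claim.

We take the gradient of the equation for $\tilde r$ and test with $\eps^{-2}\rho\nabla\tilde r$:
\[
 \frac\mu2\ddt\int\rho|\nabla\tilde r|^2+\int\rho p\Bigl|\frac{\nabla\tilde r}\eps\Bigr|^2=\sum_{j=1}^3\int\rho\,\frac{\partial_j\tilde r}\eps\Bigl(\partial_jH-\frac{\tilde r}\eps\partial_jp-\mu\eps\,\partial_ju\cdot\nabla\tilde r\Bigr).
\]
The last two terms in the bracket are bounded in $\rL^4\rL^2$. Thus $\|\nabla\tilde r\|_{\rL^\infty\rL^2}+\|\nabla\tilde r/\eps\|_{\rL^2\rL^2}\le C_0$, and so
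\[
 \|\nabla\sigma_z\|_{\rL^\infty\rL^2}+\|\nabla r/\eps\|_{\rL^2\rL^2}\le C_0 .
\]
Together with \eqref{eq:close} and \eqref{eq:level2}, the first bound gives $\|\sigma\|_{\rL^\infty\rH^2}\le C_0$. The second bound and \eqref{eq:w} give $\eps\|w\|_{\rL^2\rH^3}\le C_0$. With \eqref{eq:level1}, all parts of $N_\eps(t)$ have been estimated.
\end{proof}

\section{Displacement formulation of the difference equations}\label{sec:displacement}
\noindent
In this section and the next, $(U,w)$ and $(\bar U,\bar w)$ are strong solutions on $[0,\tau]$, $\tau\le1$, with parameters $\eps\in[0,1]$ and $0$. We assume that both take values in a compact convex set $\cK'\subset\cO$ and satisfy \eqref{eq:bound}, and that
\begin{equation}\label{eq:extra}
 \|\bar Y_z\|_{\rL^\infty\rL^{\infty,2}}\le M .
\end{equation}
Then \eqref{eq:aniso} and \eqref{eq:time} hold for both solutions. A bar marks the quantities of the hydrostatic solution, and $\delta f=f-\bar f$. We put
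\[
 n_j=\|(r,\eps w)\|_{\rH^j},\qquad e_0=\|\delta U\|_2+n_0,\qquad e_1=e_0+\|\nabla\delta Y\|_2+n_1,\qquad\iota=\|\delta U\|_\infty .
\]
These are functions of time. Since $w$ and $r/\eps$ are of type $A$,
\begin{equation}\label{eq:n}
 \|n_0\|_{\rL^\infty(0,\tau)}+\|n_1\|_{\rL^2(0,\tau)}\le C\eps .
\end{equation}

Write $\langle f\rangle=\int_0^1f\,\rd z$. Let $m=\langle\rho\rangle$ be the mass of a column and $\varrho=\rho/m$ the normalized density. The function $\varrho$ is determined by $\sigma-\langle\sigma\rangle$, which is the mean-free part of $-\theta+\int_0^z(r-G)$. Multiplication by $\rH^2$-functions is bounded on $\rL^2$ and $\rH^1$, so the mean value theorem gives
\begin{equation}\label{eq:drho}
 \|\delta\varrho\|_{\rH^j}\le C\bigl(\|\delta(\theta,q)\|_{\rH^j}+n_j\bigr)\quad(j=0,1),\qquad\|\delta\sigma_z\|_2\le Ce_1 .
\end{equation}
The difference $\delta w$ is not small. We remove it from the equations by introducing the linearized displacement of the mass surfaces and the corresponding good unknowns,
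\[
 \zeta=-\frac1{\bar\varrho}\int_0^z\delta\varrho,\qquad(\omega,\vartheta,\chi)=\delta(v,\theta,q)+\zeta\,\dz(\bar v,\bar\theta,\bar q),\qquad s=\vartheta+\bar\beta\zeta_z .
\]
Then $\zeta=0$ at $z=0,1$, and
\begin{equation}\label{eq:zeta}
 \zeta_z=-\delta\varrho/\bar\varrho-\bar\sigma_z\zeta,\qquad\|\zeta\|_{2,\infty}\le Ce_0,\qquad\|\zeta\|_{4,\infty}\le C(e_0e_1)^{1/2}.
\end{equation}
Since $\bar\sigma_z=-\bar\theta_z-\bar G$, each component $\varphi$ of $\bar U_z$ or of $\bar U_z/\bar\varrho$ satisfies
\begin{equation}\label{eq:varphi}
 \|\varphi\|_{\rL^\infty\rL^{\infty,2}\cap\rL^4\rL^\infty}+\|\nabla\varphi\|_{\rL^4\rL^3\cap\rL^4\rL^{4,2}}+\|\dt\varphi\|_{\rL^2\rL^2}\le C .
\end{equation}
In particular, $\|(\zeta_z,\omega,\vartheta,\chi,s)\|_2\le Ce_0$, and these functions belong to $\rH^1\rL^2\cap\rL^4\rL^\infty$.

Let $h_j$ denote any function with $\|h_j\|_2\le Ce_j$. A \emph{remainder} is a finite sum of terms
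\begin{equation}\label{eq:remainder}
 f_1h_0+f_2h_1+f_3\zeta+\divH(f_4h_0),
\end{equation}
where $f_1,f_2,f_3,f_4$ are bounded in $\rL^2\rL^3$, $\rL^4\rL^{4,\infty}$, $\rL^2\rL^2$, $\rL^4\rL^\infty$, respectively. Multiplication by a function bounded in $\rL^\infty\rH^2$ preserves this class. We write $\equiv$ for equality up to a remainder.

\begin{lem}\label{lem:difference}
The good unknowns satisfy
\[
 \dt s\equiv\bar a\Delta\delta\theta+\bar b\Delta\delta q_\rv,\qquad\dt\chi\equiv\Delta\delta q,\qquad\bar\rho\bar Q\,\dt\omega\equiv\rL_\rH\delta v .
\]
\end{lem}

\begin{proof}
The continuity equation gives
\[
 \dt\log m=-\frac{\divH\langle\rho v\rangle}m,\qquad
 \varrho w+\dt\int_0^z\varrho=-\frac1m\divH\int_0^z\rho v+\frac{\divH\langle\rho v\rangle}m\int_0^z\varrho .
\]
Both right sides are sums of products $\phi_1\divH\phi_2$, with $\phi_i$ bounded in $\rL^\infty\rH^2$ and $\|\delta\phi_i\|_2\le Ce_0$. Their differences thus have the form $Bh_0+\divH h_0$. Hence $\dt\delta\log m\equiv0$ and
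\[
 \bar\varrho\,\delta w=\dt(\bar\varrho\zeta)-w\,\delta\varrho+Bh_0+\divH h_0 .
\]
Let $f$ be a component of $U$. Multiplying by $\bar f_z/\bar\varrho$ and using \eqref{eq:varphi}, we get $\bar f_z\delta w\equiv\dt(\bar f_z\zeta)$. The terms $u\cdot\nabla\delta f$ and $\delta v\cdot\nH\bar f$ are remainders. For $f=\sigma$ this uses \eqref{eq:drho} and $v\cdot\nH\delta\sigma=\divH(v\,\delta\sigma)-\delta\sigma\divH v$. Therefore
\begin{equation}\label{eq:deltadot}
 \delta(\dot f)\equiv\dt(\delta f+\bar f_z\zeta).
\end{equation}
As $\dt\varrho$ and $\dt\bar\varrho$ are bounded in $\rL^2\rL^3$, we have $\dt\delta\sigma\equiv\dt\delta\log\varrho\equiv\dt(\delta\varrho/\bar\varrho)$. By \eqref{eq:zeta} and \eqref{eq:deltadot}, $\delta d=-\delta(\dot\sigma)\equiv\dt\zeta_z$, and hence $\delta(\beta d)\equiv\dt(\bar\beta\zeta_z)$.

It remains to subtract the equations \eqref{eq:v}--\eqref{eq:q} for the two solutions. Differences of coefficients produce terms $Ah_0$ and $B^2h_0$. The quadratic part of $F$ produces terms $f_2h_1$, by \eqref{eq:aniso}. Its linear part is treated like the transport terms above, and its Lipschitz part gives $h_0$. All of these are remainders.
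\end{proof}

\noindent
The triple $(\zeta,\vartheta,\chi)$ almost satisfies the linearized hydrostatic balance. In each column, define $\zeta^*\in\rH^1_0(0,1)$ and $\vartheta^*$ by
\begin{equation}\label{eq:star}
 \dz\bigl(\bar p(\vartheta^*-\zeta^*_z)\bigr)+g\bar\rho\,\one\cdot\chi=0,\qquad\vartheta^*=s-\bar\beta\zeta^*_z .
\end{equation}
Since $\vartheta^*-\zeta_z^*=s-\bar\gamma\zeta_z^*$, this problem is uniquely solved by two integrations.

\begin{lem}\label{lem:constraint}
For $j=0,1$ we have $\|(\zeta^*_z-\zeta_z,\ \vartheta^*-\vartheta)\|_{\rH^j}\le C(\iota e_j+n_j)$.
\end{lem}

\begin{proof}
By \eqref{eq:r}, $\dz(\varrho e^\theta)+g\varrho Q=\varrho e^\theta r$. Using \eqref{eq:zeta} and $\bar r=0$, we expand
\[
 \delta(\varrho e^\theta)=\bar\varrho e^{\bar\theta}(\vartheta-\zeta_z)+g\bar\varrho\bar Q\zeta+\mathfrak q_1,\qquad
 \delta(\varrho Q)=-\dz(\bar\varrho\bar Q\zeta)+\bar\varrho\,\one\cdot\chi+\mathfrak q_2 .
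\]
Here $\mathfrak q_1=\delta\varrho\,\delta(e^\theta)+\bar\varrho\,(\delta(e^\theta)-e^{\bar\theta}\delta\theta)$ and $\mathfrak q_2=\delta\varrho\,\delta Q$ are quadratic, so $\|\mathfrak q_i\|_{\rH^j}\le C\iota e_j$. We insert the expansions, multiply by $\bar m$ and subtract \eqref{eq:star}. This yields
\[
 \dz\bigl(\bar\gamma\bar p\,(\zeta^*_z-\zeta_z)+\bar m\mathfrak q_1\bigr)=\bar m(\varrho e^\theta r-g\mathfrak q_2).
\]
Integrate in $z$ and determine the constant from $\langle\zeta^*_z-\zeta_z\rangle=0$. All coefficients are bounded in $\rH^2$, so the estimate for $\zeta_z^*-\zeta_z$ follows. Finally, $\vartheta^*-\vartheta=-\bar\beta(\zeta^*_z-\zeta_z)$.
\end{proof}

\section{Stability estimates}\label{sec:stability}

\begin{prop}\label{prop:stability}
In the setting of Section~\ref{sec:displacement}, suppose that $\bar U(t)$ satisfies \eqref{eq:column} with $\nu/2$ in place of $\nu$, for almost every $(t,x)$. Then
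\[
 \|e_0\|_{\rL^\infty(0,\tau)}+\|e_1\|_{\rL^2(0,\tau)}\le C\bigl(\eps+\|\delta U(0)\|_2\bigr).
\]
\end{prop}

\begin{proof}
Here the forms refer to $\bar U(t)$. Choose a function $\Lambda\ge1$, bounded in $\rL^4(0,\tau)$, such that
\begin{gather*}
 \|f_2\|_{4,\infty}+\|f_4\|_\infty+\|\varphi\|_\infty+\|\nabla\varphi\|_{4,2}+\|\nabla\bar Y\|_\infty\le\Lambda,\qquad
 \|f_1\|_3+\|f_3\|_2+\|\dt\bar U\|_3\le\Lambda^2
\end{gather*}
for all $\varphi$ in \eqref{eq:varphi} and all coefficients $f_i$ in Lemma~\ref{lem:difference}. Set
\[
 \tilde e=e_1+\Lambda^2e_0,\qquad\cZ=\Lambda(e_0\tilde e)^{1/2}+\iota e_1+n_1 .
\]
Then $\Lambda^2e_0\le\cZ\le C\tilde e$, and for every $\eta>0$
\begin{equation}\label{eq:young}
 \cZ\tilde e\le(\eta+C\iota)\|\nabla\delta Y\|_2^2+C_\eta(\Lambda^4e_0^2+n_1^2).
\end{equation}

\step{1}{Gradients of the good unknowns}
Let $f$ be a component of $U$. We differentiate $\bar f_z\zeta=-(\bar f_z/\bar\varrho)\int_0^z\delta\varrho$ and use \eqref{eq:drho}, \eqref{eq:zeta} and \eqref{eq:varphi}. This gives
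\begin{equation}\label{eq:gradzeta}
 \|\nabla(\bar f_z\zeta)\|_2\le C\|\nabla\delta(\theta,q)\|_2+C\cZ .
\end{equation}
Together with Lemma~\ref{lem:constraint}, it follows that $\Xi=(\zeta^*,\zeta_z^*,\vartheta^*,\chi,\omega)$ satisfies
\[
 \|\Xi\|_2\le Ce_0,\qquad\|\Xi\|_{\rH^1}\le C\tilde e,\qquad\|B\,\Xi\|_2\le C\cZ .
\]
By H\"older's inequality and \eqref{eq:sob}, a remainder tested with $\bar c\,\Xi$ is therefore at most $C\cZ\tilde e$. Moreover, $\|\zeta^*\nabla\varphi\|_2+\|\varphi\zeta_z^*\|_2\le C\cZ$ and $\|\nabla(\varphi(\zeta^*-\zeta))\|_2\le C\cZ$. Hence
\begin{equation}\label{eq:graddelta}
 \bigl\|\nabla\delta\theta-(\nabla\vartheta^*-\bar\theta_z\nabla\zeta^*)\bigr\|_2+\bigl\|\nabla\delta q-(\nabla\chi-\bar q_z\nabla\zeta^*)\bigr\|_2\le C\cZ .
\end{equation}

\step{2}{Temperature and moisture}
Let $W=(\zeta^*,\vartheta^*,\chi)$. Equation \eqref{eq:star} says that $\zeta^*$ is the critical point of $\zeta'\mapsto\cE(\zeta',s-\bar\beta\zeta'_z,\chi)$. So $\dt\zeta^*$ drops out of the time derivative, and
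\[
 \frac12\ddt\int_{\T^2}\cE(W)\le\int\Bigl(\frac{\bar p}{\bar\beta}\vartheta^*\dt s+(K\bar p\chi+g\bar\rho\zeta^*\one)\cdot\dt\chi\Bigr)+C\|\dt\bar U\|_3\,e_0\tilde e .
\]
We insert Lemma~\ref{lem:difference}, integrate by parts using $\dz\delta Y=0$ at $z=0,1$, and apply \eqref{eq:graddelta}. The result is
\[
 \frac12\ddt\int_{\T^2}\cE(W)+\sum_{i=1}^2\int_{\T^2}\cA_1(\partial_iW)+\int\mathfrak a(\vartheta^*_z,\vartheta^*_z,\chi_z)\le C\cZ\tilde e .
\]
Applying $\partial_i$ to \eqref{eq:star} and testing with $\partial_i\zeta^*$ shows that $|\int_{\T^2}\cA_2(\partial_iW)|\le C\cZ\tilde e$. We may thus replace $\cA_1$ by $\cA$. By \eqref{eq:column} and \eqref{eq:pointwise}, the dissipation then controls $\|(\nH\zeta_z^*,\nabla\vartheta^*,\nabla\chi)\|_2^2$. Using \eqref{eq:graddelta} once more, we obtain
\begin{equation}\label{eq:stab1}
 \ddt\int_{\T^2}\cE(W)+C^{-1}\|\nabla\delta(\theta,q)\|_2^2\le C\cZ\tilde e .
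\end{equation}

\step{3}{Velocity and column mass}
We test the third equation of Lemma~\ref{lem:difference} with $\omega=\delta v+\bar v_z\zeta$. By \eqref{eq:gradzeta},
\begin{equation}\label{eq:stab2}
 \ddt\int\bar\rho\bar Q|\omega|^2+C^{-1}\|\nabla\delta v\|_2^2\le C\|\nabla\delta(\theta,q)\|_2^2+C\cZ\tilde e .
\end{equation}
The column mass satisfies
\[
 \dt\delta m+\divH\bigl(\delta m\,\langle\bar\varrho\bar v\rangle\bigr)=-\divH\bigl(m\,\delta\langle\varrho v\rangle\bigr).
\]
The right side has $\rL^2$-norm at most $Ce_1$, by \eqref{eq:drho}. Since $\bar\varrho$ is determined by $\bar\theta$ and $\bar q$, we have $\|\divH\langle\bar\varrho\bar v\rangle\|_\infty\le C\Lambda$. Hence
\begin{equation}\label{eq:stab3}
 \ddt\|\delta m\|_2^2\le C(\Lambda e_0^2+e_0e_1)\le C\cZ\tilde e .
\end{equation}

\step{4}{Conclusion}
For a small fixed $\eta_0>0$ put
\[
 \mathcal F=\int_{\T^2}\cE(W)+\eta_0\int\bar\rho\bar Q|\omega|^2+\|\delta m\|_2^2 .
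\]
Then $\mathcal F\le Ce_0^2$. Conversely, \eqref{eq:column}, Lemma~\ref{lem:constraint}, \eqref{eq:extra} and \eqref{eq:drho} give $e_0\le C(\mathcal F^{1/2}+\iota e_0+n_0)$. We combine \eqref{eq:stab1}--\eqref{eq:stab3} with \eqref{eq:young}. There is $\iota_0>0$ such that, as long as $\iota\le\iota_0$,
\[
 e_0^2\le C(\mathcal F+n_0^2),\qquad\mathcal F'+C^{-1}\|\nabla\delta Y\|_2^2\le C\Lambda^4(\mathcal F+n_0^2)+Cn_1^2 .
\]
By Gronwall's lemma and \eqref{eq:n}, the asserted estimate holds on every interval $[0,t]$ on which $\iota\le\iota_0$. The function $\iota$ is continuous, and $\iota\le C\|\delta U\|_2^{1/4}$ by interpolation. If $\eps+\|\delta U(0)\|_2$ is below a fixed threshold, the interval therefore extends to $[0,\tau]$. Otherwise the assertion follows from \eqref{eq:bound}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:exist} and~\ref{thm:limit}]
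Let first $\eps>0$. For the solution of Lemma~\ref{lem:local}, $N_\eps(t)$ is continuous in $t$. Its limit at $t=0$ is at most $C_0$, by (A1) and the equations. Choose $M$ larger than this constant and than the constant of Proposition~\ref{prop:apriori}. Then choose $\tau\le t_0(M)$ so small that \eqref{eq:close} keeps $U$ in the interior of $\cK'$. By Proposition~\ref{prop:apriori} and continuity, the conditions $N_\eps(t)\le M$ and $U\in\cK'$ persist as long as the solution exists and $t\le\tau$. Lemma~\ref{lem:local} then continues the solution up to time $\tau$.

Now let $\bar U_0$ be a datum for $\eps=0$. The pair $(\bar U_0,0)$ satisfies Assumption~\ref{asu} for every $\eps>0$. By \eqref{eq:bound}, \eqref{eq:time} and the Arzel\`a--Ascoli theorem, a sequence of the corresponding solutions with $\eps\to0$ satisfies
\[
 U^\eps\to\bar U\ \text{ in }\rC([0,\tau];\rW^{1,4}),\qquad w^\eps\rightharpoonup\bar w\ \text{ in }\rL^2\rH^1,\qquad(r^\eps,\eps w^\eps)\to0\ \text{ in }\V .
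\]
This suffices to pass to the limit in every term of \eqref{eq:sys}. By weak lower semicontinuity, $(\bar U,\bar w)$ is a strong solution with $N_0(\tau)\le M$.

By Lemma~\ref{lem:vertical}, $\|\bar Y_z-\dz\bar Y_0\|_{\rL^\infty\rL^{\infty,2}}=o(1)$. In particular, \eqref{eq:extra} holds with a suitable constant. The forms $\cE$ and $\cA$ depend continuously on $U$ in $\rL^\infty(0,1)$ and on $Y_z$ in $\rL^2(0,1)$. In view of \eqref{eq:close}, after decreasing $\tau$ we may assume that $\bar U(t)$ satisfies \eqref{eq:column} with $\nu/2$. Proposition~\ref{prop:stability} then applies to $\bar U$ and any other strong solution. It gives uniqueness for $\eps=0$, as well as \eqref{eq:rate}.

The convergence in $\rH^s$ follows by interpolation. Every weak limit of $w^\eps$ vanishes at $z=0$ and solves the continuity equation together with $\bar\rho$ and $\bar v$. It therefore equals $\bar w$.
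\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
Let $\xi_1,\xi_2,\xi_3$ be the norms of $\zeta_z,\vartheta,\chi$ in $\rL^2((0,1),p\,\rd z)$. By Poincar\'e's inequality, the norm of $\zeta$ in this space is at most $P\xi_1$. Since $\rho=pe^{-\theta}$, the Cauchy--Schwarz inequality bounds $\cA$ from below by \eqref{eq:matrix}. In the same way,
\[
 \cE\ge\xi_1^2-2g_*P\xi_1\xi_3+K\xi_3^2+\xi_2^2/\sup\beta .
\]
If \eqref{eq:matrix} is positive definite, then $4kK>(1+k)^2g_*^2P^2\ge4kg_*^2P^2$. So $\cE$ is coercive too.

For the last statement, bound $P,a_*,b_*,g_*$ in terms of $\cK$. Choose $k<\min\{a_*,\mu/\sup_{\cK}\rho Q\}$. If $\Gamma_1=\Gamma_2=0$, then \eqref{eq:matrix} is positive definite for large $K$. This persists for small $\Gamma_1,\Gamma_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In this proof $o(\cdot)$ has its usual meaning. Dry data give dry solutions: since $q_{\mathrm{vs}}\ge0$, we have $|F_q|\le C(|q|+|q||\sigma_z|+|q_z|)$, and testing \eqref{eq:q} with $q$ gives $q=0$. For dry solutions, $Q=1$ and $a,\beta,\gamma$ are constant.

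(a) Let $\bar U$ be a dry, isothermal, hydrostatic state of rest, independent of $x$. It is a stationary solution and satisfies (A2) by Proposition~\ref{prop:explicit}. Take $U_0^\eps=\bar U$ and $0\ne w_0\in\rC_c^\infty(0,1)$. Suppose that $\|U^\eps-\bar U\|_{\rL^\infty\rL^2}=o(\eps)$ along a sequence. Then $\int(\dz p^\eps+g\rho^\eps)w_0=o(\eps)$ uniformly in time. Testing \eqref{eq:w} with $w_0$ and using \eqref{eq:bound}, we get $\ddt\int\rho^\eps w^\eps w_0=o(\eps^{-1})$. Let $\phi$ be a primitive of $w_0$. The continuity equation gives
\[
 \int\bigl(\rho^\eps(\eps)-\bar\rho\bigr)\phi=\int_0^\eps\!\!\int\rho^\eps w^\eps w_0=\eps\int\bar\rho\,w_0^2+o(\eps).
\]
This contradicts our supposition.

(b) We first construct an unstable column, and then show that the instability is seen by the nonlinear equations.

\step{1}{An unstable column}
Let $\theta(z)$ be a profile and $p=\exp(-g\int_0^ze^{-\theta})$ its hydrostatic pressure. For $s\in\rL^2(0,1)$ let $\zeta\in\rH^1_0(0,1)$ solve $\dz(p(s-\gamma\zeta_z))=0$, as in \eqref{eq:star}, and put
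\[
 \cM s=s-\beta\zeta_z-\theta_z\zeta .
\]
For smooth $\theta$, the operator $\cM-\gamma^{-1}$ is compact on $\rL^2(0,1)$. Consider the entire function
\[
 \Psi(\alpha)=\int_0^1e^{\alpha\theta}p^{-1}\,\rd z .
\]
Suppose that $\Psi(\alpha)=0$, and set
\[
 \varkappa=\frac{1+\alpha^{-1}}\gamma,\qquad\zeta=\alpha(1-\varkappa)e^{-\alpha\theta}\int_0^ze^{\alpha\theta}p^{-1},\qquad s=\gamma\zeta_z+p^{-1}.
\]
Then $\zeta\in\rH^1_0(0,1)$ and $\langle s\rangle>0$. Moreover,
\[
 \cM s-\varkappa s=-\alpha^{-1}(\zeta_z+\alpha\theta_z\zeta)+(1-\varkappa)p^{-1}=0 .
\]
So $\varkappa$ is an eigenvalue of $\cM$. Its real part is negative exactly when $|\alpha+\frac12|<\frac12$.

Take $\theta=0$ on $(0,z_*)$ and $\theta=L$ on $(z_*,1)$. Then $\Psi(\alpha)=I_1+e^{\alpha L}I_2$, where $I_1,I_2$ are the integrals of $p^{-1}$ over the two layers. We can choose $z_*$ such that $I_1/I_2=e^{-L/2}$. Then $\Psi$ vanishes at $\alpha=-\frac12+i\pi/L$, which lies in the above disc because $L>2\pi$. By Hurwitz's theorem, a zero in the disc persists after a slight mollification of $\theta$. The mollified profile is constant near $z=0,1$, and it defines $\bar U_0$.

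By the Fredholm alternative, $\cM^*$ has an eigenvector for the conjugate eigenvalue. Choose a real function $h\in\rC_c^\infty(0,1)$ which is not orthogonal to it. Then
\begin{equation}\label{eq:growth}
 \|e^{-at\cM}h\|_{\rL^2(0,1)}\to\infty\qquad\text{as }t\to\infty .
\end{equation}
Let $U_0^n$ be the dry hydrostatic state of rest with surface pressure $1$ and
\[
 \theta_0^n=\bar\theta_0+e^{-n}h(z)\cos nx_1 .
\]

\step{2}{The high-frequency limit}
Suppose that solutions with the stated properties exist on some $[0,\tau]$. Lemma~\ref{lem:vertical} does not use (A2), so \eqref{eq:extra} holds after decreasing $\tau$ and enlarging $M$. Thus Section~\ref{sec:displacement} applies to $U^n$ and $\bar U$. By \eqref{eq:rate} and \eqref{eq:n},
\[
 \|e_0\|_{\rL^\infty(0,\tau)}+\|e_1\|_{\rL^2(0,\tau)}\le Ce^{-n},\qquad\|n_0\|_{\rL^\infty(0,\tau)}\le Ce^{-2n},\qquad\sup_t\iota\to0 .
\]
Consequently, the functions
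\[
 S_n(t)=e^n\int_{\T^2}s(n^{-2}t,x,\cdot)\cos nx_1\,\rd x,\qquad0\le t\le n^2\tau,
\]
are bounded in $\rL^2(0,1)$, uniformly in $n$ and $t$. Fix $t_1>0$. On $[0,n^{-2}t_1]$, the pair $(\bar U,\bar\theta_z)$ tends to its initial value in $\rL^\infty\times\rL^{\infty,2}$ as $n\to\infty$. Lemma~\ref{lem:constraint} therefore gives $\|\delta\theta-\cM s\|_2=o(e^{-n})$ on this interval. In particular, $\cM S_n(0)\to2\pi^2h$.

We test the first equation of Lemma~\ref{lem:difference} with $e^n\phi(z)\cos nx_1$, where $\phi\in\rC_c^\infty(0,1)$, and integrate over $(0,n^{-2}t)$ with $t\le t_1$. By H\"older's inequality in time, the four terms in \eqref{eq:remainder} contribute $O(n^{-1})$, $O(n^{-1/2})$, $O(n^{-1})$ and $O(n^{-1/2})$. The vertical diffusion contributes $O(n^{-2})$. Hence
\[
 \int_0^1\Bigl(S_n(t)-S_n(0)+a\int_0^t\cM S_n(t')\,\rd t'\Bigr)\phi\,\rd z\to0
\]
locally uniformly in $t$. Along a subsequence, $S_n(0)$ converges weakly and $S_n$ converges weakly-$*$ to some $S\in\rL^\infty(0,\infty;\rL^2(0,1))$. The limit solves $S'=-a\cM S$ with $\cM S(0)=2\pi^2h$. Thus $2\pi^2e^{-at\cM}h=\cM S(t)$ is bounded for $t\ge0$, which contradicts \eqref{eq:growth}.
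\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S.~Alinhac, \emph{Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Comm. Partial Differential Equations \textbf{14} (1989), 173--230.

\bibitem{AG} P.~Az\'erad and F.~Guill\'en, \emph{Mathematical justification of the hydrostatic approximation in the primitive equations of geophysical fluid dynamics}, SIAM J. Math. Anal. \textbf{33} (2001), 847--859.

\bibitem{BHMZ} F.~Brandt, M.~Hieber, L.~Ma and T.~Z\"ochling, \emph{Moisture dynamics with phase changes coupled to heat-conducting, compressible fluids}, arXiv:2512.14931.

\bibitem{dS} L.~de Simon, \emph{Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine}, Rend. Sem. Mat. Univ. Padova \textbf{34} (1964), 205--223.

\bibitem{DKLT} S.~Doppler, R.~Klein, X.~Liu and E.~S.~Titi, \emph{Local well-posedness of a system coupling compressible atmospheric dynamics and a micro-physics model of moisture in air}, arXiv:2408.15749.

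\bibitem{FGH} K.~Furukawa, Y.~Giga, M.~Hieber, A.~Hussein, T.~Kashiwabara and M.~Wrona, \emph{Rigorous justification of the hydrostatic approximation for the primitive equations by scaled Navier--Stokes equations}, Nonlinearity \textbf{33} (2020), 6502--6516.

\bibitem{GNT} H.~Gao, \v{S}.~Ne\v{c}asov\'a and T.~Tang, \emph{On the hydrostatic approximation of compressible anisotropic Navier--Stokes equations -- rigorous justification}, J. Math. Fluid Mech. \textbf{24} (2022); arXiv:2011.04810.

\bibitem{HIRZ} M.~Hieber, Y.~Iida, A.~Roy and T.~Z\"ochling, \emph{The Lagrangian approach to the compressible primitive equations}, preprint, 2025.

\bibitem{HK} S.~Hittmeir and R.~Klein, \emph{Asymptotics for moist deep convection I: refined scalings and self-sustaining updrafts}, Theor. Comput. Fluid Dyn. \textbf{32} (2018), 137--164.

\bibitem{HKLT} S.~Hittmeir, R.~Klein, J.~Li and E.~S.~Titi, \emph{Global well-posedness for the primitive equations coupled to nonlinear moisture dynamics with phase changes}, Nonlinearity \textbf{33} (2020), 3206--3236.

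\bibitem{Ho} D.~Hoff, \emph{Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data}, J. Differential Equations \textbf{120} (1995), 215--254.

\bibitem{KLLT} R.~Klein, J.~Li, X.~Liu and E.~S.~Titi, \emph{Local well-posedness of strong solutions to the non-isentropic compressible primitive equations with vertical diffusion}, arXiv:2602.19801.

\bibitem{La} R.~Laprise, \emph{The Euler equations of motion with hydrostatic pressure as an independent variable}, Mon. Weather Rev. \textbf{120} (1992), 197--207.

\bibitem{LiT} J.~Li and E.~S.~Titi, \emph{The primitive equations as the small aspect ratio limit of the Navier--Stokes equations: rigorous justification of the hydrostatic approximation}, J. Math. Pures Appl. \textbf{124} (2019), 30--58.

\bibitem{LL} Q.~Lin and X.~Liu, \emph{Rigorous justification of the hydrostatic-incompressible approximation for weakly stratified isothermal flow}, arXiv:2607.27477.

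\bibitem{LT21} X.~Liu and E.~S.~Titi, \emph{Local well-posedness of strong solutions to the three-dimensional compressible primitive equations}, Arch. Ration. Mech. Anal. \textbf{241} (2021), 729--764.

\bibitem{LT24} X.~Liu and E.~S.~Titi, \emph{Rigorous justification of the hydrostatic approximation limit of viscous compressible flows}, Phys. D \textbf{464} (2024), 134195.

\bibitem{MZ} L.~Ma and T.~Z\"ochling, \emph{Moisture dynamics with phase changes in a compressible hydrostatic atmosphere}, arXiv:2606.08518.

\bibitem{MN} A.~Matsumura and T.~Nishida, \emph{Initial boundary value problems for the equations of motion of compressible viscous and heat-conductive fluids}, Comm. Math. Phys. \textbf{89} (1983), 445--464.

\bibitem{Mi} S.~Mizohata, \emph{Some remarks on the Cauchy problem}, J. Math. Kyoto Univ. \textbf{1} (1961), 109--127.

\bibitem{Va} A.~Valli, \emph{Periodic and stationary solutions for compressible Navier--Stokes equations via a stability method}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{10} (1983), 607--647.

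\bibitem{Z} T.~Z\"ochling, \emph{Global strong well-posedness of the heat-conducting, compressible primitive equations}, arXiv:2602.21348.

\end{thebibliography}

\end{document}
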